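\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Corollary}[Thm]{Corollary}
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gs}{\sigma}
\newcommand{\gL}{\Lambda}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title[Milnor Fibers of Exceptional Orbit Hypersurfaces]
{A Short Computation of the Milnor Fibers of Exceptional Orbit Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

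\begin{abstract}
We give a short proof of Damon's theorems on the Milnor fibers and monodromy
of determinantal hypersurfaces and of the exceptional orbit varieties of
equidimensional prehomogeneous spaces. The monodromy is multiplication by a
scalar, and comparing this scalar with the group action decides whether it is
cohomologically trivial before any cohomology has been computed. For general,
symmetric and skew-symmetric matrices, one induction with the Gysin sequence
then gives all of the cohomology algebras, including the integral and mod $2$
ones. The argument uses no Wang sequence, spectral sequence or cell
decomposition, and it does not assume the cohomology of the symmetric spaces
which model the fibers.
\end{abstract}
\maketitle

\section*{Introduction}

Let a connected complex linear algebraic group $G$ act linearly on $V$ with an
open orbit $\cU$, and suppose that the {\em exceptional orbit variety}
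$\cE = V \setminus \cU$ is a hypersurface. Damon \cite{D1} determined the
cohomology and monodromy of the Milnor fiber $F$ of $\cE$ for two classes of
such prehomogeneous spaces, and his main result accordingly has two parts. For
the hypersurfaces of singular general, symmetric or skew-symmetric matrices,
$F$ has the homotopy type of a classical symmetric space
\cite[Thm.~3.1]{D1}. For {\em equidimensional} representations, where
$\dim G = \dim V$, the cohomology of $F$ in characteristic $0$ is that of $G$
with one generator of degree $1$ removed \cite[Thm.~5.1]{D1}. In both classes
the monodromy is trivial on rational cohomology, except for symmetric matrices
of even size. We prove both parts in full, as Theorems~\ref{ThmDet}
and~\ref{ThmEqui}.

In \cite{D1} the monodromy is found by counting. The Wang sequence shows that
it is trivial exactly when $\dim H^*(\cU) = 2\dim H^*(F)$, and the two sides
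are computed separately. For equidimensional representations this involves the
ranks and maximal compact subgroups of two groups, and an auxiliary fibration
of the compact groups. For matrices it involves the cohomology of both
$SU_m/L$ and $U_m/L$, for $L = \{1\}$, $SO_m$ and $Sp_k$, which is quoted from
Mimura--Toda \cite{MT}, together with the action of a covering involution on
$H^*(U_m/SO_m)$. We replace these steps by the following three.
\begin{itemize}
\item[i)] The monodromy is a scalar, so it commutes with the group. Composing
it with an orbit map merely moves the base point in the connected space $F$.
This shows that it is cohomologically trivial in the equidimensional case.
\item[ii)] On matrices, this scalar acts as an element of $SL_m(\C)$, composed
in the even symmetric case with a reflection. The reflection reverses the
orientation of the compact model of $F$.
\item[iii)] Up to homotopy, $SU_m/L$ is an iterated sphere bundle over $BL$
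whose Euler classes are Chern classes. Each of these is either zero or, up to
sign, a power of a polynomial generator. Each Gysin sequence therefore either
adds one generator or imposes one relation.
\end{itemize}
Besides elementary algebraic topology and Lie theory, we use Milnor's
description of the fibration of a homogeneous polynomial, the rings of
characteristic classes for $SO_m$ and $Sp_k$, and Hopf's theorem on compact Lie
groups. Each is stated where it is needed. No result of \cite{D1} is assumed.

Several ingredients come from earlier work. From \cite{D1} we retain the
description of $F$ as a homogeneous space, its compact model, and the use of
finite coverings by connected groups (for complements see also \cite{GMNS}).
For the Pfaffian, Dimca and Szendr\H{o}i \cite[Prop.~2.3.1]{DS} had already
trivialized the Milnor fibration by means of the group action. Seade and
Verjovsky \cite[Prop.~4.3]{SV} use the fact that scalars commute with a
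reductive group to write the monodromy as a right translation, in identifying
$F$ equivariantly with a tangent bundle. Step i) applies the same fact to
cohomology, for groups which need not be reductive. The reflection in ii) is
studied through its action on an Euler class in \cite[Lemma~3.6]{D1} and in the
proof of \cite[Prop.~2.4]{De}. The cohomology of the symmetric spaces is
classical, and computing it from the fibration over $BL$ is Borel's method
\cite{Bo1, Bo2}. In iii) we carry out that method one sphere at a time, so
that its spectral sequence and transgression theorem are not needed. A
different approach to these Milnor fibers, through Schubert cells, is given in
\cite{D2}.

In \S\ref{S:cons}, which is not needed for the two theorems, we deduce the
cohomology of the complements and links, and we consider the question of
geometric triviality raised in \cite[Remark~1.7]{D1}.

\section{Prehomogeneous Spaces and the Scalar Monodromy}
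\label{S:prehom}

Throughout, $G$, $V$, $\cU$ and $\cE$ are as above, and $\bk$ is a field of
characteristic $0$.

\subsection*{The Global Milnor Fiber}
Scalars commute with $G$, so they preserve its unique open orbit. Hence a
reduced equation $f$ of $\cE$ is homogeneous, say of degree $n$, and
$f : \cU \to \C^*$ is a fiber bundle. By \cite[Lemma~9.4]{Mi}, which applies to
any homogeneous polynomial, the Milnor fiber at $0$ and its monodromy may be
taken to be
$$ F = f^{-1}(1), \qquad \gs : F \to F, \quad \gs(v) = \zeta v,
\qquad \text{where } \zeta = e^{2\pi i/n}. $$
The Milnor fibration is {\em cohomologically trivial} if $\gs^*$ is the
identity on $H^*(F;\bk)$.

For $g \in G$, the polynomial $f \circ g$ is another reduced equation of $\cE$.
Thus $f(gv) = \chi(g) f(v)$ for a character $\chi : G \to \C^*$, which is onto
because $G$ is transitive on $\cU$. Let $S$ be the identity component of
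$\ker \chi$. The group $G/S$ is a connected finite covering of $\C^*$, so
$G/S \cong \C^*$.

\begin{Lemma}
\label{LemTrans}
The fiber $F$ is connected, and $S$ acts transitively on it.
\end{Lemma}
\begin{proof}
Since $f$ is reduced, $df \neq 0$ at some point of $\cE$. A small circle around
$\cE$ at that point is mapped by $f$ to a generator of $\pi_1(\C^*)$. As $\cU$
is connected, the homotopy sequence of $f$ shows that $F$ is connected. If
$v, w \in F$, then $w = gv$ for some $g \in G$, and $\chi(g) = 1$. So
$\ker\chi$ is transitive on $F$. The orbits of its identity component are then
open in $F$, and there is only one.
\end{proof}

\subsection*{Restriction from the Complement}
We recall the transfer isomorphism \cite[Prop.~3G.1]{Ha}. If a finite group
$\Gamma$ acts freely on a manifold $Y$, then pull-back gives
\begin{equation}
\label{EqTransfer}
H^*(Y/\Gamma;\bk) \,\cong\, H^*(Y;\bk)^{\Gamma}.
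\end{equation}
Let $u$ generate $H^1(\C^*;\bk)$, put $s_1 = f^*u$, and let
$\iota : F \to \cU$ be the inclusion.

\begin{Lemma}
\label{LemRes}
There is an isomorphism of algebras
$H^*(\cU;\bk) \cong H^*(F;\bk)^{\gs} \otimes \gL_{\bk}(s_1)$, under which
$\iota^*$ is given by setting $s_1 = 0$.
\end{Lemma}
\begin{proof}
The map $q : F \times \C^* \to \cU$, $q(v,t) = tv$, is the quotient by the free
action of $\Z_n$ generated by $(v,t) \mapsto (\gs v, \zeta^{-1}t)$. Rotations
act trivially on $H^*(\C^*;\bk)$, so by (\ref{EqTransfer}) $q^*$ identifies
$H^*(\cU;\bk)$ with $H^*(F;\bk)^{\gs} \otimes \gL_{\bk}(u)$. Finally,
$q^*s_1 = nu$ because $f(tv) = t^n$, and $\iota(v) = q(v,1)$.
\end{proof}

\section{Modeling Homogeneous Spaces by Towers of Sphere Bundles}
\label{S:tower}

Let $L$ be a closed subgroup of $SU_m$, with universal bundle $EL \to BL$. In
this section cohomology has coefficients in $R = \Z$, $\bk$ or $\Z_2$. We write
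$c_j \in H^{2j}(BL)$ for the Chern classes of the Hermitian vector bundle
$W = EL \times_L \C^m$.

\begin{Proposition}
\label{PropTower}
Suppose that $H^*(BL)$ is a polynomial ring $R[x_1, \dots, x_\ell]$, and that
the nonzero terms of the list $c_2, \dots, c_m$ are, up to sign and order,
$x_1^{a_1}, \dots, x_\ell^{a_\ell}$. If $R = \Z_2$, suppose also that no term
is zero. Then, as graded algebras,
$$ H^*(SU_m/L) \,\cong\,
R[x_1, \dots, x_\ell]/(x_1^{a_1}, \dots, x_\ell^{a_\ell}) \otimes
\gL_R(e_{2j-1} : 2 \le j \le m,\ c_j = 0), $$
where $e_{2j-1}$ has degree $2j-1$.
\end{Proposition}
\begin{proof}
For $1 \le j \le m$, let $B_j = EL \times_L (SU_m/SU_j)$ be the space of
orthonormal $(m-j)$-frames in $W$. Then $B_m = BL$. The space $B_1$ fibers over
$L \backslash SU_m \cong SU_m/L$ with contractible fiber $EL$, so
$H^*(B_1) \cong H^*(SU_m/L)$.

Forgetting the last vector makes $B_{j-1} \to B_j$ the unit sphere bundle of
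the rank $j$ complex bundle $W_j$ orthogonal to the frame. The pull-back of $W$
is the sum of $W_j$ and a trivial bundle, so the Euler class $c_j(W_j)$ is the
pull-back of $c_j$. The Gysin sequence, whose maps are $H^*(B_j)$-linear up to
sign, is therefore
$$ H^{*-2j}(B_j) \xrightarrow{\,c_j\,} H^*(B_j) \longrightarrow H^*(B_{j-1})
\xrightarrow{\,\partial\,} H^{*-2j+1}(B_j) \xrightarrow{\,c_j\,}
H^{*+1}(B_j). $$

We show by descending induction on $j$ that $H^*(B_j)$ is a free module over
$A_j = H^*(BL)/(c_{j+1}, \dots, c_m)$, with basis the square-free monomials in
classes $e_{2i-1}$, one for each $i$ with $j < i \le m$ and $c_i = 0$. This is
clear for $j = m$. The step from $j$ to $j-1$ has two cases.
\begin{itemize}
\item[a)] If $c_j = 0$, choose $e_{2j-1}$ with $\partial e_{2j-1} = 1$. The
sequence shows that $H^*(B_{j-1})$ is free over $H^*(B_j)$ with basis
$1, e_{2j-1}$.
\item[b)] If $c_j \neq 0$, then up to sign it is a power of a variable which
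does not occur in $c_{j+1}, \dots, c_m$. Multiplication by $c_j$ is thus
injective on $A_j$, and hence on the free module $H^*(B_j)$. So $\partial = 0$
and $H^*(B_{j-1}) = H^*(B_j)/(c_j)$, which is free over $A_{j-1}$ on the same
basis.
\end{itemize}
For $j = 1$ we obtain the stated formula as an isomorphism of $A_1$-modules.
If $R = \Z_2$ there are no classes $e_{2j-1}$, and we are done. Otherwise
$H^*(B_1)$ is torsion-free, so these classes of odd degree anticommute and have
square zero.
\end{proof}

\subsection*{The Classical Subgroups}
The hypotheses hold in the five cases of Table~\ref{TabChern}. There $SO_m$ is
the real rotation group, $Sp_k \subset SU_{2k}$ is the compact symplectic
group, and $p_i$, $e$, $w_j$ are the Pontryagin, Euler and Stiefel--Whitney
classes. The entries are the standard descriptions of the characteristic
classes. For $Sp_k$, see \cite[\S 9.6]{BH} and \cite[Chap.~III, \S 5]{MT}. For
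$SO_m$, the bundle $W$ is the complexification of the universal oriented bundle
$\xi$, and the two rows over $\bk$ are \cite[Lemma~15.1 and Thm.~15.9]{MS}. In
the last row the ring is \cite[Thm.~12.4]{MS}, and
$c(W) \equiv w(\xi \oplus \xi) = w(\xi)^2$ mod $2$ by
\cite[Problem~14-B]{MS}.

\begin{table}[ht]
\small
\begin{tabular}{|l|c|l|l|}
\hline
$L$ & $R$ & $H^*(BL;R)$ & nonzero terms of $c_2, \dots, c_m$ \\
\hline
$\{1\}$ & $\Z$, $\bk$ & $R$ & none \\
\hline
$Sp_k$, $m = 2k$ & $\Z$, $\bk$ & $R[c_2, c_4, \dots, c_{2k}]$ &
$c_2, c_4, \dots, c_{2k}$ \\
\hline
$SO_m$, $m = 2k+1$ & $\bk$ & $\bk[p_1, \dots, p_k]$ &
$c_{2i} = \pm p_i$ $(i \le k)$ \\
\hline
$SO_m$, $m = 2k$ & $\bk$ & $\bk[p_1, \dots, p_{k-1}, e]$ &
$c_{2i} = \pm p_i$ $(i < k)$, \ $c_m = \pm e^2$ \\
\hline
$SO_m$ & $\Z_2$ & $\Z_2[w_2, \dots, w_m]$ & $c_j = w_j^2$ $(2 \le j \le m)$ \\
\hline
\end{tabular}
\vspace{1ex}
\caption{The Chern classes of $W$ for the classical subgroups of $SU_m$.}
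\label{TabChern}
\end{table}

\section{Milnor Fibers of Determinantal Hypersurfaces}
\label{S:det}

Let $V$ be the space of general, symmetric or skew-symmetric complex
$m \times m$ matrices, with $m = 2k$ in the last case. The group
$G = GL_m(\C)$ acts by $B \cdot A = BA$ on general matrices, and by
$B \cdot A = BAB^T$ on the others. The invertible matrices form an open orbit.
The equation $f$ is the Pfaffian in the skew-symmetric case and the determinant
otherwise.

\begin{Thm}[{\cite[Thm.~3.1]{D1}}]
\label{ThmDet}
The Milnor fibers of these hypersurfaces have the following properties.
\begin{itemize}
\item[i)] $F$ is the homogeneous space listed in Table~\ref{TabFib}, and it is
homotopy equivalent to the compact symmetric space $X$ listed with it.
\item[ii)] The algebra $H^*(F;\bk)$ is given by Table~\ref{TabFib}. For general
and skew-symmetric matrices the same formulas hold over $\Z$.
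\item[iii)] For symmetric matrices, $H^*(F;\Z_2)$ is the exterior algebra
$$ \Z_2[w_2, \dots, w_m]/(w_2^2, \dots, w_m^2), \qquad \deg w_j = j, $$
and $H^*(F;\Z)$ has $2$-torsion for $m \geq 3$.
\item[iv)] For symmetric matrices with $m$ even, the Milnor fibration is not
cohomologically trivial. In all other cases it is, and $\gs$ is even isotopic
to the identity.
\end{itemize}
\end{Thm}

\begin{table}[ht]
\small
\begin{tabular}{|l|c|c|l|}
\hline
Matrices & $F$ & $X$ & $H^*(F;\bk)$ \\
\hline
general & $SL_m(\C)$ & $SU_m$ & $\gL_{\bk}(e_3, e_5, \dots, e_{2m-1})$ \\
\hline
skew, $m = 2k$ & $SL_m(\C)/Sp_k(\C)$ & $SU_m/Sp_k$ &
$\gL_{\bk}(e_5, e_9, \dots, e_{2m-3})$ \\
\hline
symmetric, $m$ odd & $SL_m(\C)/SO_m(\C)$ & $SU_m/SO_m$ &
$\gL_{\bk}(e_5, e_9, \dots, e_{2m-1})$ \\
\hline
symmetric, $m$ even & $SL_m(\C)/SO_m(\C)$ & $SU_m/SO_m$ &
$\gL_{\bk}(e_5, e_9, \dots, e_{2m-3})$ \\
 & & & $\qquad \otimes\ \bk[e_m]/(e_m^2)$ \\
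\hline
\end{tabular}
\vspace{1ex}
\caption{The determinantal Milnor fibers. Subscripts of generators are their
degrees, and a list of generators may be empty.}
\label{TabFib}
\end{table}

\begin{Remark}
In the last row, the cohomology is in particular free on $1$ and $e_m$ over the
exterior algebra, which is the form stated in \cite{D1}. Our $e_m$ is the Euler
class. Its square is zero, contrary to a side remark in the proof of
\cite[Thm.~3.1]{D1}. For symmetric matrices with $m \le 2$, the space $X$ is a
point or $S^2$, so there is no torsion.
\end{Remark}

\subsection*{Proof of the Theorem}
For i), the character $\chi$ is $\det$ or $\det^2$, so $S = SL_m(\C)$. This
group is transitive on $F$ by Lemma~\ref{LemTrans}. Take as base point
$A_0 = I$, or in the skew-symmetric case the standard symplectic matrix of
Pfaffian $1$. Its isotropy group $L_{\C}$ in $S$ is $\{1\}$, $Sp_k(\C)$ or
$SO_m(\C)$, and its isotropy group $L$ in $SU_m$ is $\{1\}$, $Sp_k$ or $SO_m$.
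By polar decomposition, the inclusions $L \subset L_{\C}$ and $SU_m \subset S$
are homotopy equivalences. The five lemma, applied to the homotopy sequences of
the two quotients, and Whitehead's theorem show that
$$ X = SU_m \cdot A_0 \cong SU_m/L \ \hookrightarrow \ S/L_{\C} \cong F $$
is also a homotopy equivalence.

The formulas in ii) and iii) are now Proposition~\ref{PropTower} for the five
rows of Table~\ref{TabChern}. For symmetric matrices with $m \geq 3$ they give
$H^2(F;\Z_2) \neq 0$ and $H^2(F;\Q) = 0$, so there is $2$-torsion.

For iv), note that every element of the connected group $S$ acts on $F$ by a
map isotopic to the identity. On general and on skew-symmetric matrices, $\gs$
is the action of $e^{2\pi i/m} I \in S$, which settles these cases. For
symmetric matrices, put $D = \diag(-1, 1, \dots, 1)$. Then
$$ \gs(A) = (e^{\pi i/m} D) \cdot (D \cdot A) \qquad \text{and} \qquad
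e^{\pi i/m} D \in S, $$
so $\gs$ is isotopic to the map $\tau(A) = DAD$. If $m$ is odd, $\tau$ is the
action of $-D \in S$, and we are done.

Let $m$ be even. The closed manifold $X = \{BB^T : B \in SU_m\}$ is simply
connected, hence orientable. The map $\tau$ preserves $X$ and fixes $I$. The
tangent space $T_I X$ consists of the purely imaginary symmetric matrices
$(a_{ij})$ of trace $0$. On it, $\tau$ changes the signs of the $m-1$
coordinates $a_{12}, \dots, a_{1m}$ and fixes the others. Since $m-1$ is odd,
$\tau$ reverses the orientation of $X$. Therefore $\gs^* = -1$ on
$H^{\dim X}(F;\bk) \cong \bk$. \qed

\section{Milnor Fibers in the Equidimensional Case}
\label{S:equi}

Now let $G$ be any connected linear algebraic group with an open orbit $\cU$ in
$V$, and suppose $\dim G = \dim V > 0$. A point $v$ lies in $\cU$ exactly when
the linear map $\operatorname{Lie}(G) \to V$, $Y \mapsto Yv$, has nonzero
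determinant. So $\cE$ is a hypersurface and \S\ref{S:prehom} applies. Fix
$v_0 \in F$. Its isotropy groups $H \subset G$ and $H' = H \cap S$ are finite.

Let $K$ be a maximal compact subgroup of $G$. It is a deformation retract of
$G$ and has the same rank. We use Hopf's theorem \cite{Ho1, Ho2}: the
cohomology over $\bk$ of a compact connected Lie group of rank $r$ is an
exterior algebra on $r$ generators of odd degree.

\begin{Thm}[{\cite[Thm.~5.1]{D1}}]
\label{ThmEqui}
For an equidimensional representation as above, with $G$ of rank $r$, the
following hold.
\begin{itemize}
\item[i)] The Milnor fibration is cohomologically trivial.
\item[ii)] There are classes $s_2, \dots, s_r$ of odd degree such that, with
$s_1$ the class of degree $1$ defined in \S\ref{S:prehom},
\begin{align*}
H^*(K;\bk) \,\cong\, H^*(\cU;\bk) &= \gL_{\bk}(s_1, s_2, \dots, s_r), \\
H^*(F;\bk) &= \gL_{\bk}(\iota^*s_2, \dots, \iota^*s_r).
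\end{align*}
\item[iii)] $\pi_j(F) \cong \pi_j(G)$ for $j \geq 2$, and there are exact
sequences
$$ 1 \to \pi_1(S) \to \pi_1(F) \to H' \to 1, \qquad
1 \to \pi_1(S) \to \pi_1(G) \to \Z \to 1. $$
\end{itemize}
\end{Thm}
\begin{proof}
The orbit maps $G \to \cU$ and $p : S \to F$ of $v_0$ are onto, the second by
Lemma~\ref{LemTrans}. They are regular coverings, with the finite groups $H$
and $H'$ acting by right translations. Translations of a connected group are
homotopic to the identity, so by (\ref{EqTransfer}) both maps induce
isomorphisms on cohomology over $\bk$.

For i), choose a path $v_t$ in $F$ from $v_0$ to $v_1 = \zeta v_0$. Since the
action is linear,
\begin{equation}
\label{EqHomotopy}
(g,t) \mapsto g v_t \quad \text{is a homotopy from } p \text{ to } \gs \circ p.
\end{equation}
Thus $p^*\gs^* = p^*$, and $\gs^*$ is the identity.

For ii), $H^*(\cU;\bk) \cong H^*(G;\bk) \cong H^*(K;\bk)$ is an exterior algebra
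on $r$ generators by Hopf's theorem. By i) and Lemma~\ref{LemRes}, $s_1 \neq 0$
and $\iota^*$ is onto with kernel $(s_1)$. Any nonzero class of degree $1$ can
be taken as one of the generators, and this gives both formulas.

Statement iii) is read off from the homotopy sequences of the covering $p$ and
of the bundle $S \to G \to G/S \cong \C^*$.
\end{proof}

\section{Consequences for Complements, Links and Geometric Monodromy}
\label{S:cons}

\subsection*{Complements and Links}
We recover the formulas over $\bk$ of \cite[Thms.~3.2, 4.1 and 4.5]{D1} for the
cohomology algebra of the complement and the cohomology groups of the link.

\begin{Corollary}
For the hypersurfaces of Theorems~\ref{ThmDet} and~\ref{ThmEqui},
$H^*(\cU;\bk)$ is an exterior algebra. It is
$\gL_{\bk}(e_1, e_5, \dots, e_{2m-3})$ for symmetric matrices with $m$ even, and
$H^*(F;\bk) \otimes \gL_{\bk}(s_1)$ otherwise. Let $d$ be its top degree, and
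suppose $N = \dim V \geq 2$. Then the reduced cohomology of the link
$\cE \cap S^{2N-1}$ is the graded vector space obtained from $H^*(\cU;\bk)$ by
deleting degree $d$ and raising all degrees by $2N-2-d$.
\end{Corollary}
\begin{proof}
When $\gs^*$ is the identity, the first assertion is Lemma~\ref{LemRes}. For
symmetric matrices with $m = 2k$, the space $\cU = GL_m(\C)/O_m(\C)$ is homotopy
equivalent to $U_m/O_m$, again by polar decomposition. The proof of
Proposition~\ref{PropTower} applies to subgroups of $U_m$ with one more step,
$j = 1$, which completes the frame. Here
$H^*(BO_m;\bk) = \bk[p_1, \dots, p_k]$ \cite[Problem~15-C]{MS}, with
$c_{2i} = \pm p_i$ and all odd Chern classes zero. This gives the stated
algebra.

The complement of the link in $S^{2N-1}$ is a deformation retract of $\cU$. By
Alexander duality, the reduced cohomology of the link in degree $2N-2-d+j$ is
$\widetilde H_{d-j}(\cU;\bk)$. This is zero for $j = d$. For $j \neq d$ it has
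the dimension of $H^j(\cU;\bk)$, since the Betti numbers of an exterior algebra
are symmetric.
\end{proof}

\subsection*{Geometric Triviality}
Damon asks whether the monodromy in the equidimensional case is homotopic to
the identity, in particular for quivers, and reports that Mond has verified
this in some examples \cite[Remark~1.7]{D1}. If $H'$ is trivial, then $p$ is a
diffeomorphism and (\ref{EqHomotopy}) shows that it is. This covers all
equidimensional quiver representation spaces with an open orbit. For these, $H$
is the unit group of an endomorphism algebra modulo scalars, so it is connected
as well as finite. In general the answer is negative.

\begin{Example}
Let $GL_2(\C)$ act on binary cubics, and let $f$ be the discriminant, scaled so
that $v_0 = x^3 + y^3$ lies in $F$. An element of $S = SL_2(\C)$ fixing $v_0$
fixes its Hessian, a multiple of $xy$, and so is diagonal. Hence
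$H' = \{\diag(\omega, \omega^{-1}) : \omega^3 = 1\}$ and $\pi_1(F) \cong \Z_3$.
If $\gs$ acted trivially on $H_1(F;\Z)$, then
$\pi_1(\cU) \cong \pi_1(F) \rtimes \Z$ would be abelian. But $\pi_1(\cU)$ maps
onto $H$, in which the interchange of $x$ and $y$ does not commute with $H'$.
So $\gs$ is not homotopic to the identity, and part i) of
Theorem~\ref{ThmEqui} fails with integer coefficients.
\end{Example}

\end{document}
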